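\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\alph*)}}

\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}
\newcommand{\bfP}{\mathbf P}
\newcommand{\bfF}{\mathbf F}
\newcommand{\bdI}{\boldsymbol I}
\newcommand{\calI}{\mathcal I}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calL}{\mathcal L}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\ual}{\underline{\boldsymbol\alpha}}
\newcommand{\bga}{\boldsymbol\gamma}
\newcommand{\dn}{\downarrow}
\newcommand{\up}{\uparrow}
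\newcommand{\rmr}{\mathrm r}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\set}{set}
\DeclareMathOperator{\sgn}{sgn}

\title[Minimal presentations of the $0$-Hecke modules $\V_\alpha$]
{A short proof of the minimal presentations of $0$-Hecke modules for dual
immaculate quasisymmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 05E05, 05E10}
\keywords{$0$-Hecke algebra, dual immaculate function, minimal presentation, socle}

\begin{document}

\begin{abstract}
Let $\alpha$ be a composition of $n$, and let $\V_\alpha$ be the
$H_n(0)$-module on the standard immaculate tableaux of shape $\alpha$.
Choi, Kim, Nam, and Oh determined minimal projective and injective
presentations of $\V_\alpha$, and with them the groups $\Ext^1$ between
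$\V_\alpha$ and the simple modules. We give a short proof of their results,
including the explicit differentials. The differentials come from right
multiplication in $H_n(0)$ and the coproduct of the exterior algebra.
Exactness is read off from the bases, and minimality follows by counting
the dimensions of tops and socles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the work of Norton~\cite{Norton}, the compositions $\alpha$ of $n$ index
both the simple modules $\bfF_\alpha$ and the projective indecomposable
modules $\bfP_\alpha$ of the $0$-Hecke algebra $H=H_n(0)$.
Huang~\cite{Huang} realized the latter on ribbon tableaux, together with
certain direct sums $\bfP_{\bga}$ indexed by generalized compositions.
Sending $\bfF_\alpha$ to the fundamental quasisymmetric function $F_\alpha$
attaches a quasisymmetric function to every finite dimensional
module~\cite{DKLT}. Berg, Bergeron, Saliola, Serrano, and
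Zabrocki~\cite{BBSSZ} obtained the dual immaculate functions in this way
from indecomposable modules $\V_\alpha$.

Choi, Kim, Nam, and Oh found the projective cover of $\V_\alpha$
in~\cite{Cover}, and its minimal projective and injective presentations
in~\cite{CKNO}. The first terms of these presentations have since been
placed in wider settings. Bardwell and Searles~\cite{BS} obtain projective
covers and injective hulls for families of modules in all finite types,
working with group elements in place of tableaux. Choi, Nam, and
Oh~\cite{CNO} recover the injective hull of $\V_\alpha$ from a study of weak
Bruhat intervals. Exact complexes of the modules $\bfP_{\bga}$ are
constructed by Almousa and Lu~\cite{AL}. For the second terms of the two
presentations, which determine the $\Ext^1$-groups, we know of no proof
other than the original one.

The purpose of this paper is to give short proofs of the three main results
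of~\cite{CKNO}. The first is a minimal projective presentation
\[
\bigoplus_{i\in\calI(\alpha)}\bfP_{\bal^{(i)}}
\xrightarrow{\ \partial_1\ }\bfP_\alpha
\xrightarrow{\ \Phi\ }\V_\alpha\longrightarrow 0,
\]
which gives $\Ext^1_H(\V_\alpha,\bfF_\beta)$ (Theorem~\ref{thm:proj}).
The second, and the hardest, is a minimal injective presentation
\[
0\longrightarrow\V_\alpha\xrightarrow{\ \epsilon\ }\bfP_{\ual}
\xrightarrow{\ \partial^1\ }\bigoplus_{1\le j\le m}\bfP_{\ual_{(j)}},
\]
which gives $\Ext^1_H(\bfF_\beta,\V_\alpha)$ (Theorems~\ref{thm:hull}
and~\ref{thm:inj}). Our statement corrects a misprint and a degenerate case
of the original; see Remark~\ref{rem:compare}. The third describes
$\Hom_H(\V_\alpha,\V_\beta)$ and $\Ext^1_H(\V_\alpha,\V_\beta)$ when $\beta$
is lexicographically at most $\alpha$ (Theorem~\ref{thm:VV}).

The modules and maps are those of~\cite{CKNO}. The proofs are shortened by
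three observations.
\begin{enumerate}[label={\rm(\roman*)}]
\item On reading words, each component of $\partial_1$ is right
multiplication by an element of $H$. Each component of $\partial^1$ is such
a multiplication followed by an exterior coproduct and a quotient map. This
replaces the case analyses showing that the maps are homomorphisms.
\item The map $\partial^1$ is triangular with respect to the last row in
which a filling fails to be immaculate. This replaces an argument in the
Bruhat order.
\item The top and the socle of $\bfP_{\bga}$ have dimension $2^{c-1}$, where
$c$ is the number of components of $\bga$. Minimality therefore needs only
lower bounds for the top of the syzygy and the socle of the cosyzygy, and
these come from smaller modules $\bfP_{\bga}$. In~\cite{CKNO} the socles of
the injective terms are computed explicitly and then lifted through
$\partial^1$ by signed sums over parabolic coset representatives. We need
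neither step.
\end{enumerate}
Apart from textbook facts, the only results we quote are the general
properties of $H$ collected in Theorem~\ref{thm:known}.

Section~\ref{sec:prelim} sets up the modules in terms of words.
Sections~\ref{sec:proj} and~\ref{sec:inj} construct the two presentations
and state the theorems about them, and Section~\ref{sec:VV} derives the
third result. The presentations are proved to be exact and minimal in
Section~\ref{sec:proofs}. We close with two questions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ is a positive integer (the case $n=0$ is trivial) and
modules are finite dimensional left modules. We write
$[p,q]=\{p,p+1,\dots,q\}$ and $[q]=[1,q]$.

\subsection{Compositions and words}

For a composition $\beta=(\beta_1,\dots,\beta_l)$ of $n$, let
$\set(\beta)=\{\beta_1+\dots+\beta_p\mid 1\le p<l\}$ and
$\beta^\rmr=(\beta_l,\dots,\beta_1)$. The concatenation of $\beta$ and
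$\gamma$ is written $\beta\cdot\gamma$. Their \emph{near concatenation} is
$\beta\odot\gamma=(\beta_1,\dots,\beta_{l-1},\beta_l+\gamma_1,\gamma_2,\dots)$.
A \emph{generalized composition} is an expression
$\bga=\gamma^{(1)}\oplus\dots\oplus\gamma^{(c)}$ whose \emph{components}
$\gamma^{(p)}$ are nonempty compositions. If a formula produces a component
that is empty or equal to $(0)$, we omit it. Replacing each $\oplus$ by
$\cdot$ or $\odot$ gives a set $[\bga]$ of $2^{c-1}$ compositions.

A permutation $w$ of $[n]$ is regarded as the word $w_1\cdots w_n$ with
$w_p=w(p)$. Thus $s_rw$ is $w$ with the letters $r$ and $r+1$ exchanged. For
a set $S$ of letters, $S^\dn$ and $S^\up$ denote its decreasing and
increasing arrangements.

\subsection{The $0$-Hecke algebra and word modules}

The $\C$-algebra $H=H_n(0)$ has generators $\pi_1,\dots,\pi_{n-1}$, subject
to the braid relations of the symmetric group and $\pi_r^2=\pi_r$. Products
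along reduced expressions give a basis $\{\pi_w\}$, and we identify $\pi_w$
with the word $w$. Left multiplication is then
\begin{equation}\label{eq:left}
\pi_rw=\begin{cases}
w&\text{if $r+1$ precedes $r$ in $w$},\\
s_rw&\text{if $r$ precedes $r+1$ in $w$}.
\end{cases}
\end{equation}
Right multiplication by $\pi_p$ puts the letters in positions $p$ and $p+1$
in decreasing order. Hence, if a factor $yS^\dn$ occupies the positions
$[p,q]$, one pass of bubble sort gives
\begin{equation}\label{eq:sort}
(\cdots\,yS^\dn\,\cdots)\,\pi_p\pi_{p+1}\cdots\pi_{q-1}
=\cdots\,(S\cup\{y\})^\dn\,\cdots .
\end{equation}

Let $X$ be the set of permutations satisfying a list of \emph{inversion
conditions} $w_p>w_q$ and \emph{non-inversion conditions} $w_p<w_q$, where
always $p<q$. The rule~\eqref{eq:left} never destroys an inversion. So the
words satisfying the inversion conditions span a left ideal, and those among
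them that lie outside $X$ span a smaller left ideal. We call the quotient a
\emph{word module}. It has basis $X$, and $H$ acts by~\eqref{eq:left} with
words outside $X$ read as $0$. This is a left-handed form of the poset
modules of~\cite{DHT}. For the same reason,
\begin{equation}\label{eq:subquot}
\begin{gathered}
\text{imposing further inversion conditions gives a submodule, and}\\
\text{imposing further non-inversion conditions gives a quotient.}
\end{gathered}
\end{equation}

\subsection{Simple and projective modules}

For a composition $\beta$ of $n$, let $\bfF_\beta$ be the one-dimensional
module on which $\pi_r$ acts as $0$ if $r\in\set(\beta)$ and as $1$
otherwise. Let $\bga$ be a generalized composition of $n$ whose parts, from
left to right, are $\gamma_1,\dots,\gamma_l$. We define $\bfP_{\bga}$ to be
the word module on the words $S_1^\dn\cdots S_l^\dn$ with $|S_p|=\gamma_p$
and
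\[
\min S_p<\max S_{p+1}\quad
\text{whenever $\gamma_p$ and $\gamma_{p+1}$ lie in the same component.}
\]
We call the sets $S_p$ \emph{blocks}. They are the columns of a standard
ribbon tableau in the convention of~\cite{CKNO}.

\begin{theorem}\label{thm:known}
Let $\beta$ range over the compositions of $n$.
\begin{enumerate}
\item {\rm(\cite{Norton})} The $\bfF_\beta$ are all the simple $H$-modules,
and $\bfP_\beta$ is projective with
$\bfP_\beta/\rad\bfP_\beta\cong\bfF_\beta$.
\item {\rm(\cite[Theorem 3.3]{Huang})}
$\bfP_{\bga}\cong\bigoplus_{\beta\in[\bga]}\bfP_\beta$.
\item {\rm(\cite[Proposition 4.1]{DHT}, \cite[Proposition 4.1]{Fayers})}
$H$ is a Frobenius algebra. In particular, $\bfP_\beta$ is injective and has
a simple socle.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are given in the language of words in
\cite[Sections 2 and 3]{BS}. To identify the socle in (c), note that every
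basis word of $\bfP_\beta$ has ascent set $\set(\beta)$. Fill the maximal
increasing runs with intervals of letters, from the largest interval to the
smallest. The resulting word is killed by $\pi_r$ if $n-r\in\set(\beta)$ and
is fixed otherwise. Therefore
\begin{equation}\label{eq:socP}
\soc\bfP_\beta\cong\bfF_{\beta^\rmr}.
\end{equation}

\subsection{The module on standard immaculate tableaux}

For the rest of the paper we fix a composition
$\alpha=(\alpha_1,\dots,\alpha_\ell)$ of $n$. Let $\V_\alpha$ be the word
module on the words
\[
S_1^\dn\cdots S_\ell^\dn\qquad\text{with}\quad
|S_p|=\alpha_p\quad\text{and}\quad\min S_1<\dots<\min S_\ell .
\]
The blocks are the rows of a standard immaculate tableau of shape $\alpha$.
If $r$ lies in an earlier block than $r+1$, then $s_rw$ fails to be a basis
word exactly when both letters are minima of their blocks, that is, when
both lie in the first column. So this is the module of~\cite{BBSSZ}.

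\subsection{Tops, socles, and minimality}

Write $\tp M=M/\rad M$. A surjection $P_0\to M$ with $P_0$ projective is a
\emph{projective cover} if it induces an isomorphism of tops, and its kernel
is then the syzygy $\Omega(M)$. An injection $M\to I_0$ with $I_0$ injective
is an \emph{injective hull} if it induces an isomorphism of socles, and its
cokernel is then the cosyzygy $\Omega^{-1}(M)$. Adjoining a projective cover
$P_1\to\Omega(M)$, respectively an injective hull $\Omega^{-1}(M)\to I_1$,
gives a \emph{minimal presentation}. In this situation
(see \cite[Corollary 2.5.4]{Benson})
\begin{equation}\label{eq:ext}
\Ext^1_H(M,\bfF_\beta)\cong\Hom_H(P_1,\bfF_\beta),\qquad
\Ext^1_H(\bfF_\beta,M)\cong\Hom_H(\bfF_\beta,I_1).
\end{equation}

\begin{definition}
Let $\bga$ be a generalized composition of $b$, and let
$Z=[z+1,z+b]\subseteq[n]$. An $H$-module $N$ is a \emph{copy of
$\bfP_{\bga}$ on $Z$} if there is a linear isomorphism $N\to\bfP_{\bga}$
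under which $\pi_{z+r}$ corresponds to $\pi_r$ for $1\le r<b$, and each of
the remaining generators of $H$ acts on $N$ by a scalar.
\end{definition}

All our minimality statements will come from the next lemma.

\begin{lemma}\label{lem:count}
Let $M$ be an $H$-module.
\begin{enumerate}
\item The top and the socle of $\bfP_{\bga}$, and of any copy of it, have
dimension $|[\bga]|$.
\item A surjection $P\to M$ with $P$ projective is a projective cover if
$M$ has a quotient $N$ with $\dim\tp N\ge\dim\tp P$.
\item An injection $M\to I$ with $I$ injective is an injective hull if
$M$ has a submodule $N$ with $\dim\soc N\ge\dim\soc I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\bfP_{\bga}$, (a) follows from Theorem~\ref{thm:known}, and a copy has
the same invariant subspaces. In (b) the surjections
$\tp P\to\tp M\to\tp N$ must be bijective. In (c) the same is true of the
injections $\soc N\to\soc M\to\soc I$.
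\end{proof}

\section{The projective presentation of $\V_\alpha$ and
$\Ext^1_H(\V_\alpha,\bfF_\beta)$}\label{sec:proj}

The inequalities $\min S_p<\min S_{p+1}$ are non-inversion conditions, and
they imply $\min S_p<\max S_{p+1}$. So~\eqref{eq:subquot} gives a surjection
$\Phi:\bfP_\alpha\to\V_\alpha$. It is a projective cover, because
$\tp\bfP_\alpha$ is simple and $\V_\alpha\ne0$. Its kernel
$\Omega(\V_\alpha)$ is spanned by the basis words of $\bfP_\alpha$ whose
block minima do not increase.

Let $\calI(\alpha)=\{i\in[\ell-1]\mid\alpha_{i+1}>1\}$. For
$i\in\calI(\alpha)$ put
\[
\bal^{(i)}=(\alpha_1,\dots,\alpha_{i-1},\alpha_i+1,\alpha_{i+1}-1)
\oplus(\alpha_{i+2},\dots,\alpha_\ell).
\]
Let $v=S_1^\dn\cdots S_\ell^\dn$ be any word whose block sizes are the parts
of $\bal^{(i)}$. Moving $\min S_i$ from the $i$th block to the $(i+1)$st
gives a word $L_i(v)$ with decreasing blocks of sizes
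$\alpha_1,\dots,\alpha_\ell$. Define the linear map
$\partial_1:\bigoplus_{i\in\calI(\alpha)}\bfP_{\bal^{(i)}}\to\bfP_\alpha$
by sending a basis word $v$ of $\bfP_{\bal^{(i)}}$ to $L_i(v)$, read as $0$
if it is not a basis word of $\bfP_\alpha$.

\begin{theorem}[{\cite[Theorem 3.3]{CKNO}}; proved in
Subsection~\ref{ss:proj}]\label{thm:proj}
The following hold.
\begin{enumerate}
\item The map $\partial_1$ is a homomorphism with image
$\Omega(\V_\alpha)$, and it is a projective cover of $\Omega(\V_\alpha)$.
\item Let $\calJ(\alpha)=\bigcup_{i\in\calI(\alpha)}[\bal^{(i)}]$. Then
$\Ext^1_H(\V_\alpha,\bfF_\beta)$ is one-dimensional if
$\beta\in\calJ(\alpha)$, and is zero otherwise.
\end{enumerate}
\end{theorem}

\begin{example}
For $\alpha=(2,2)$, the module $\V_\alpha$ has basis $2143$, $3142$, $4132$,
and $\Omega(\V_\alpha)$ has basis $3241$, $4231$. Here $\bal^{(1)}=(3,1)$,
and $\partial_1$ is given by $3214\mapsto3241$, $4213\mapsto4231$,
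$4312\mapsto0$.
\end{example}

\section{The injective presentation of $\V_\alpha$ and
$\Ext^1_H(\bfF_\beta,\V_\alpha)$}\label{sec:inj}

If $\alpha=(\alpha_1,1^{\ell-1})$ is a hook, then $\V_\alpha=\bfP_\alpha$ is
injective. The two theorems below then hold trivially with $\ual=\alpha$,
$\epsilon=\mathrm{id}$, $\bdI=0$, and $\calL(\alpha)=\emptyset$. In this
section and in their proofs we assume that $\alpha$ is not a hook.

Let $k_1<\dots<k_m$ be the indices $k$ with $\alpha_k>1$, so that
$k_m\ge2$. Put $a_j=\alpha_{k_j}-1$ and
\[
\ual=(a_1)\oplus\dots\oplus(a_{m-1})\oplus(a_m+1,1^{\ell-1}).
\]
The basis words of $\bfP_{\ual}$ are
\begin{equation}\label{eq:word}
w=R_1^\dn\cdots R_m^\dn\,C^\up\qquad\text{with}\quad
|R_j|=a_j,\quad|C|=\ell,\quad x_m>c_1,
\end{equation}
where, here and below, $x_j=\min R_j$ and $C=\{c_1<\dots<c_\ell\}$.
Define $\epsilon:\V_\alpha\to\bfP_{\ual}$ by moving the block minima to the
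end of the word. That is, $\epsilon(S_1^\dn\cdots S_\ell^\dn)$ is the
word~\eqref{eq:word} with $c_p=\min S_p$ and
$R_j=S_{k_j}\setminus\{c_{k_j}\}$.

\begin{theorem}[{\cite[Theorem 4.1]{CKNO}}; proved in
Subsection~\ref{ss:hull}]\label{thm:hull}
The map $\epsilon$ is an injective hull of $\V_\alpha$.
\end{theorem}

For the next term, set $\bdI=\bigoplus_{j=1}^m\bfP_{\ual_{(j)}}$, where for
$j<m$
\[
\ual_{(j)}=(a_1)\oplus\dots\oplus(a_j-1)\oplus\dots\oplus(a_{m-1})
\oplus(a_m+1,1^{\ell-k_j+1})\oplus(1^{k_j-1}),
\]
and
\[
\ual_{(m)}=(a_1)\oplus\dots\oplus(a_{m-1})\oplus
\bigl((a_m,1^{\ell-k_m+1})\odot(1^{k_m-1})\bigr).
\]
The basis words of $\bfP_{\ual_{(j)}}$ are the words
$D_1^\dn\cdots D_m^\dn\,y\,A^\up B^\up$, with $y$ a single letter, such that
\begin{equation}\label{eq:target}
\begin{gathered}
|D_h|=a_h-\delta_{h,j},\qquad|A|=\ell-k_j+1,\qquad|B|=k_j-1,\\
y<\min(D_m\cup A),\qquad\text{and}\quad\max A>\min B\ \text{ if }j=m.
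\end{gathered}
\end{equation}

In the word $w$ of~\eqref{eq:word}, the letter $x_j$ has position
$p=a_1+\dots+a_j$. Let $\theta_j=\pi_p\pi_{p+1}\cdots\pi_{n-\ell-1}$, so that
$\theta_m=1$. By~\eqref{eq:sort}, right multiplication by $\theta_j$ inserts
$x_j$ into $R_{j+1}$, passes the least letter of the result on to $R_{j+2}$,
and so on. Thus
\begin{equation}\label{eq:theta}
w\theta_j=D_1^\dn\cdots D_m^\dn\,y\,C^\up,\qquad
y=\min\{x_j,\dots,x_m\},
\end{equation}
where $|D_h|=a_h-\delta_{h,j}$ and $y$ is less than every element of $D_m$.
Define
\begin{equation}\label{eq:d}
\partial^1_j(w)=
\sum_{\substack{A\sqcup B=C,\ |B|=k_j-1\\ y<\min A}}
\sgn(A,B)\;D_1^\dn\cdots D_m^\dn\,y\,A^\up B^\up,
\end{equation}
where $\sgn(A,B)=(-1)^{\#\{(a,b)\in A\times B\,\mid\,a<b\}}$. Every term
satisfies~\eqref{eq:target}: when $j=m$ we have $c_1<x_m=y<\min A$, so
$c_1\in B$ and $\max A>\min B$. We obtain a linear map
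$\partial^1=(\partial^1_1,\dots,\partial^1_m):\bfP_{\ual}\to\bdI$. The terms
of~\eqref{eq:d} are distinct words, and the largest possible value of
$\min A$ is $c_{k_j}$. Hence
\begin{equation}\label{eq:nonzero}
\partial^1_j(w)\ne0\iff\min\{x_j,\dots,x_m\}<c_{k_j}.
\end{equation}

\begin{theorem}[{\cite[Theorem 4.3]{CKNO}}; proved in
Subsection~\ref{ss:inj}]\label{thm:inj}
The following hold.
\begin{enumerate}
\item The map $\partial^1$ is a homomorphism.
\item $\ker\partial^1=\epsilon(\V_\alpha)$.
\item The induced map $\Omega^{-1}(\V_\alpha)\to\bdI$ is an injective hull.
\item The dimension of $\Ext^1_H(\bfF_\beta,\V_\alpha)$ is the multiplicity
of $\beta^\rmr$ in the multiset union
$\calL(\alpha)=\bigcup_{j=1}^m[\ual_{(j)}]$.
\end{enumerate}
\end{theorem}

\begin{example}
For $\alpha=(2,2)$ we have $\ual=(1)\oplus(2,1)$, $\ual_{(1)}=(2,1,1)$, and
$\ual_{(2)}=(1)\oplus(1,2)$. The image of $\epsilon$ has basis $2413$,
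$3412$, $4312$. On the other basis words of $\bfP_{\ual}$ we find
\[
\begin{array}{c|ccccc}
w&1423&1324&2314&3214&4213\\ \hline
\partial^1_1(w)&4123&3124&0&0&0\\
\partial^1_2(w)&0&1342&2341&3241&4231
\end{array}
\]
The classes of $1423$, $4213$, and $2314-3214+4213$ span the socle
$\bfF_{(1,1,2)}\oplus\bfF_{(2,2)}\oplus\bfF_{(2,1,1)}$ of
$\Omega^{-1}(\V_\alpha)$.
\end{example}

\begin{remark}\label{rem:compare}
(a) The map $\partial^1$ is the one defined in \cite[Section 4]{CKNO}. The
letters passed along in~\eqref{eq:theta} form the subword called
$\mathbf w_{T;j}$ there, and the terms of~\eqref{eq:d} are the reading words
of the tableaux $\tau_{T;j;A}$. The signs agree, since the exponent in
$\sgn(A,B)$ is the least number of adjacent transpositions that carry $A$ to
the $|A|$ largest elements of $C$.

(b) The displayed definition of $\ual_{(m)}$ in~\cite{CKNO} has $\cdot$ in
place of $\odot$. This is a misprint, as the pictures and Example~4.4 of
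that paper use $\odot$. Also, hooks have to be set apart as above. For
$m=k_m=1$ the displayed definition would give $\bdI\ne0$, although
$\Omega^{-1}(\V_\alpha)=0$.

(c) In \cite[Subsection 6.3]{CKNO} the criterion~\eqref{eq:nonzero} appears
with $x_j$ in place of the minimum. The minimum is needed: for
$\alpha=(2,2,2)$ we have $\partial^1_1(516234)=561234$, although $x_1>c_1$.
\end{remark}

\section{$\Hom_H(\V_\alpha,\V_\beta)$ and $\Ext^1_H(\V_\alpha,\V_\beta)$}
\label{sec:VV}

Let $\le_l$ denote the lexicographic order on compositions of $n$. The next
theorem is deduced from Theorem~\ref{thm:proj} as in~\cite{CKNO}. We include
the argument for completeness.

\begin{theorem}[{\cite[Theorem 5.4]{CKNO}}]\label{thm:VV}
Let $\beta\le_l\alpha$.
\begin{enumerate}
\item $\Hom_H(\Omega(\V_\alpha),\V_\beta)=0$, and hence
$\Ext^1_H(\V_\alpha,\V_\beta)=0$.
\item $\dim\Hom_H(\V_\alpha,\V_\beta)=\delta_{\alpha,\beta}$.
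\item $\End_H(M)\cong\C$ for every nonzero quotient $M$ of $\V_\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
The action~\eqref{eq:left} is triangular with respect to the number of
inversions. So each basis word $w=S_1^\dn S_2^\dn\cdots$ of $\V_\beta$
contributes one composition factor $\bfF_\gamma$, where $\set(\gamma)$
consists of the letters $r$ that precede $r+1$ in $w$. Put
$b_p=\beta_1+\dots+\beta_p$. If $S_p=[b_{p-1}+1,b_p]$ for all $p$, then
$\gamma=\beta$. Otherwise take the first $p$ for which this fails. As the
block minima increase, $S_p$ contains $[b_{p-1}+1,b_{p-1}+t]$ but not
$b_{p-1}+t+1$, for some $1\le t<\beta_p$. Then
$\gamma=(\beta_1,\dots,\beta_{p-1},t,\dots)<_l\beta$.

Now $\dim\Hom_H(\bfP_\gamma,N)$ is the multiplicity of $\bfF_\gamma$ in $N$.
Every $\gamma\in\calJ(\alpha)$ satisfies $\gamma>_l\alpha$, so the
projective cover of $\Omega(\V_\alpha)$ has no nonzero map to $\V_\beta$.
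This proves (a). If $M$ and $N$ are quotients of $\V_\alpha$ and $\V_\beta$,
respectively, then
$\dim\Hom_H(M,N)\le\dim\Hom_H(\bfP_\alpha,N)\le\delta_{\alpha,\beta}$. This
proves (b) and (c).
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:proj}}\label{ss:proj}

Put $d_p=\alpha_1+\dots+\alpha_p$, with $d_0=0$ and $\alpha_{\ell+1}=0$, and
write $\Omega=\Omega(\V_\alpha)$.

(a) \emph{The map is a homomorphism.}
Let $i\in\calI(\alpha)$, let $v=S_1^\dn\cdots S_\ell^\dn$ be any word with
the block sizes of $\bal^{(i)}$, and write
$L_i(v)=T_1^\dn\cdots T_\ell^\dn$. By~\eqref{eq:sort},
\[
L_i(v)=v\,\pi_{d_i+1}\pi_{d_i+2}\cdots\pi_{d_{i+1}-1}.
\]
So $L_i$ is a homomorphism between the left ideals of which
$\bfP_{\bal^{(i)}}$ and $\bfP_\alpha$ are quotients. It descends to these
quotients, because
\begin{equation}\label{eq:descend}
\text{if $v$ is not a basis word of $\bfP_{\bal^{(i)}}$, then $L_i(v)$ is
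not a basis word of $\bfP_\alpha$.}
\end{equation}
To see this, suppose that $\min S_p>\max S_{p+1}$ for some $p\ne i+1$. If
$p\ne i$, then $T_p\subseteq S_p$ and $T_{p+1}\subseteq S_{p+1}$. If $p=i$,
then $S_i^\dn S_{i+1}^\dn$ is decreasing and equals $T_i^\dn T_{i+1}^\dn$.
In both cases $\min T_p>\max T_{p+1}$.

\emph{The image is $\Omega$.}
Every word $L_i(v)$ has $\min T_i>\min T_{i+1}$, so the image lies in
$\Omega$. Conversely, let $w=T_1^\dn\cdots T_\ell^\dn$ be a basis word of
$\bfP_\alpha$ with $\min T_i>\min T_{i+1}$. Since $\min T_i<\max T_{i+1}$,
we have $i\in\calI(\alpha)$. Moving $\min T_{i+1}$ to the $i$th block gives
a word $v$ with $L_i(v)=w$, and $v$ is a basis word by~\eqref{eq:descend}.

\emph{Minimality.}
For $i\in\calI(\alpha)$, put $g=d_{i-1}+1$ and $Z=[d_i+2,d_{i+2}]$. Let
$G_i$ be the set of words $T_1^\dn\cdots T_\ell^\dn$ with $|T_p|=\alpha_p$
and
\[
T_i=[g+1,d_i+1],\qquad g\in T_{i+1},\qquad
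T_p=[d_{p-1}+1,d_p]\quad(p\ne i,i+1,i+2).
\]
(These words also occur in the proof of \cite[Lemma 6.4]{CKNO}.) The letters
outside $Z$ have fixed positions. The letters of $Z$ are distributed freely,
$\alpha_{i+1}-1\ge1$ of them to $T_{i+1}$ and the rest to $T_{i+2}$. The
sequence of block minima has its only descent at $i$, and
$\min T_i<\max T_{i+1}$. So the sets $G_i$ are pairwise disjoint sets of
basis words of $\Omega$.

The basis words of $\Omega$ outside $G_i$ span a submodule. Indeed, suppose
that $\pi_rw'=w\in G_i$ for a basis word $w'\ne w$ of $\bfP_\alpha$. Then
$w'=s_rw$, and $r$ lies in a later block of $w$ than $r+1$. This leaves two
possibilities. Either $r,r+1\in Z$, and then $w'\in G_i$; or $r=g$, and then
$w'$ has increasing block minima and is not in $\Omega$.

Let $N_i$ be the corresponding quotient of $\Omega$, with basis $G_i$. If
$r$ and $r+1$ are not both in $Z$, they occur in the same order in all words
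of $G_i$, and exchanging them leads out of $G_i$. So $\pi_r$ acts on $N_i$
as $0$ or as $1$. Erasing the letters outside $Z$ now shows that $N_i$ is a
copy of $\bfP_{(\alpha_{i+1}-1)\oplus(\alpha_{i+2})}$ on $Z$. This
generalized composition has as many components as $\bal^{(i)}$, so
$\dim\tp N_i=\dim\tp\bfP_{\bal^{(i)}}$. Since the $G_i$ are disjoint,
$\Omega$ maps onto $\bigoplus_iN_i$, and Lemma~\ref{lem:count}(b) applies.

(b) By~\eqref{eq:ext} and Theorem~\ref{thm:known}, the dimension of
$\Ext^1_H(\V_\alpha,\bfF_\beta)$ is the number of $i\in\calI(\alpha)$ with
$\beta\in[\bal^{(i)}]$. There is at most one such $i$, because it must be
the first index at which $\beta$ and $\alpha$ differ. \qed

\subsection{Proof of Theorem \ref{thm:hull}}\label{ss:hull}

The map $\epsilon$ is a bijection from the basis of $\V_\alpha$ to the set
of words~\eqref{eq:word} with
\begin{equation}\label{eq:image}
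x_j>c_{k_j}\qquad\text{for all }j\in[m].
\end{equation}
These are inversion conditions, so they define a submodule of
$\bfP_{\ual}$. As $\epsilon$ is a fixed rearrangement of positions, it
commutes with exchanging the letters $r$ and $r+1$. It changes the order of
two letters only if one is $c_p$ and the other is some
$x\in S_q\setminus\{c_q\}$ with $q>p$. Then $c_p<c_q<x$, so the two letters
are not consecutive integers. By~\eqref{eq:left}, $\epsilon$ is an
isomorphism onto this submodule. (Rearrangements of this kind are studied in
general in \cite[Section 3]{CNO}.)

The words with $C=[\ell]$ satisfy~\eqref{eq:image}. They are killed by
$\pi_1,\dots,\pi_{\ell-1}$ and fixed by $\pi_\ell$, and they span a copy of
$\bfP_{(a_1)\oplus\dots\oplus(a_m)}$ on $[\ell+1,n]$. Its socle has
dimension $2^{m-1}=\dim\soc\bfP_{\ual}$, so Lemma~\ref{lem:count}(c)
applies. \qed

\subsection{Proof of Theorem \ref{thm:inj}}\label{ss:inj}

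Fix $j\in[m]$. Let $U$ be the word module on the words $vC^\up$ with
$|C|=\ell$. Let $U'$ be the word module on the words $vA^\up B^\up$ with
$|A|=\ell-k_j+1$ and $|B|=k_j-1$. In both cases the prefix $v$ is
unrestricted. The map in the next lemma is, up to an overall sign, a
component of the coproduct of an exterior algebra. Following it by a
product, as we do below, is the pattern familiar from the presentations of
Schur functors in~\cite{ABW}.

\begin{lemma}\label{lem:split}
The following linear map is a homomorphism:
\[
\Delta:U\to U',\qquad
vC^\up\longmapsto\sum_{A\sqcup B=C,\ |B|=k_j-1}\sgn(A,B)\,vA^\up B^\up .
\]
\end{lemma}

\begin{proof}
Let $w=vC^\up$. If $r$ and $r+1$ are not both in $C$, they occur in the same
order in $w$ and in every term of $\Delta(w)$. Exchanging them does not
affect the relative order of the last $\ell$ letters, and so does not affect
the signs. Hence $\pi_r\Delta(w)=\Delta(\pi_rw)$.

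If $r,r+1\in C$, then $\pi_rw=0$, and $\pi_r$ kills the terms in which both
letters lie in $A$ or both lie in $B$. The other terms form pairs $t,s_rt$
with opposite signs, and $\pi_rt=\pi_r(s_rt)$. Hence $\pi_r\Delta(w)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
(a) Right multiplication by $\theta_j$ does not move the last $\ell$ letters
of a word, so it induces an endomorphism of the quotient $U$ of $H$. Let
$U''$ be the quotient of $U'$ given by the non-inversion condition
$w_{n-\ell}<w_{n-\ell+1}$. By~\eqref{eq:subquot}, $\bfP_{\ual}$ is a
submodule of $U$ and $\bfP_{\ual_{(j)}}$ is a submodule of $U''$.
Formula~\eqref{eq:d} says that $\partial^1_j$ is the restriction of the
composite homomorphism
\[
U\xrightarrow{\ \cdot\,\theta_j\ }U\xrightarrow{\ \Delta\ }U'
\longrightarrow U''.
\]

(b) Define the \emph{level} of a word $w$ as in~\eqref{eq:word} to be the
largest $j$ with $x_j<c_{k_j}$, or $0$ if there is none.
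By~\eqref{eq:image}, the words of level $0$ span $\epsilon(\V_\alpha)$.

If $w$ has level less than $j$, then $x_h>c_{k_h}\ge c_{k_j}$ for all
$h\ge j$, so $\partial^1_j(w)=0$ by~\eqref{eq:nonzero}. In particular,
$\partial^1$ vanishes on $\epsilon(\V_\alpha)$.

If $w$ has level $j\ge1$, then $\partial^1_j(w)\ne0$ by~\eqref{eq:nonzero}.
Moreover $x_j<c_{k_j}<x_h$ for all $h>j$. So in~\eqref{eq:theta} we have
$y=x_j$, $D_j=R_j\setminus\{x_j\}$, and $D_h=R_h$ for $h\ne j$. Thus $w$ can
be recovered from any one term of $\partial^1_j(w)$, and $\partial^1_j$ is
injective on the span of the words of level $j$.

Now let $f\in\bfP_{\ual}\setminus\epsilon(\V_\alpha)$, and let $j\ge1$ be
the highest level of a word occurring in $f$. The last two paragraphs show
that $\partial^1_j(f)\ne0$.

(c) The module $Q=\Omega^{-1}(\V_\alpha)=\bfP_{\ual}/\epsilon(\V_\alpha)$
has the words of positive level as a basis, and it embeds in $\bdI$ by (a)
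and (b). For each $j\in[m]$ we shall find a submodule $K_j$ of $Q$, lying in
the span of the words of level $j$, such that
\begin{equation}\label{eq:goal}
\dim\soc K_j=|[\ual_{(j)}]|.
\end{equation}
The sum of the $K_j$ is then direct, and Lemma~\ref{lem:count}(a),(c) gives
the assertion. Write $k=k_j$.

\emph{Case 1: $j=m$.}
Let $K_m$ be spanned by the words of level $m$ with $[k-1]\subseteq C$.
Since $k\ge2$, the condition $x_m>c_1$ is automatic, so these are all the
words
\[
R_1^\dn\cdots R_m^\dn\;1\,2\cdots(k-1)\;c_k\cdots c_\ell
\qquad\text{with}\quad x_m<c_k<\dots<c_\ell .
\]
They are killed by $\pi_1,\dots,\pi_{k-2}$. They are fixed by $\pi_{k-1}$,
because $k\le x_m<c_k$ shows that $k\notin C$. Erasing $1,\dots,k-1$
identifies them with the basis words of $\bfP_{\bga}$, written in the
letters $[k,n]$, where
\[
\bga=(a_1)\oplus\dots\oplus(a_{m-1})\oplus(a_m,1^{\ell-k+1}).
\]
This identification respects $\pi_r$ for $r\ge k$. The only point to check
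is that exchanging $x_m=r$ and $c_k=r+1$ gives $0$ in $Q$. The new word does
have level $0$, since $c_{k_h}<k\le x_h$ for all $h<m$. So $K_m$ is a
submodule and a copy of $\bfP_{\bga}$. Both $\bga$ and $\ual_{(m)}$ have $m$
components, which gives~\eqref{eq:goal}.

\emph{Case 2: $j<m$.}
Put $Z=[\ell+2,n]$ and
\[
\bga=(a_1)\oplus\dots\oplus(a_j-1)\oplus\dots\oplus(a_m).
\]
Let $v$ be a basis word of $\bfP_{\bga}$, written in the letters $Z$. For
$u\in[k+1]$, let $e_u(v)\in Q$ be the class of the word~\eqref{eq:word} in
which $x_j=u$, $C=[\ell+1]\setminus\{u\}$, and the letters of $Z$ spell $v$.
(Compare the tableaux $T(\sigma)$ in \cite[Subsection 6.3]{CKNO}.) This word
has level $j$ if $u\le k$ and level $0$ if $u=k+1$. Thus the elements
$e_u(v)$ with $u\le k$ are linearly independent, and $e_{k+1}(v)=0$. For
$u\le k$, the rule~\eqref{eq:left} gives
\[
\pi_r\,e_u(v)=\begin{cases}
e_{r+1}(v)&\text{if $r\le\ell$ and $u\in\{r,r+1\}$},\\
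0&\text{if $r\le\ell$ and $u\notin\{r,r+1\}$},\\
e_u(v)&\text{if $r=\ell+1$},\\
e_u(\pi_rv)&\text{if $r>\ell+1$}.
\end{cases}
\]
It follows that, as $v$ varies, each of the two families
\[
e_k(v)\qquad\text{and}\qquad\sum_{u=1}^k(-1)^ue_u(v)
\]
spans a copy of $\bfP_{\bga}$ on $Z$. Indeed, among
$\pi_1,\dots,\pi_\ell$, the generator $\pi_{k-1}$ (if $k>1$) fixes the first
family and the others kill it, while all of them kill the second family. Let
$K_j$ be the sum of the two copies. If $k=1$, they coincide, and
$\ual_{(j)}$ has as many components as $\bga$. If $k>1$, their sum is
direct, and $\ual_{(j)}$ has one component more than $\bga$. In both cases
\eqref{eq:goal} holds.

(d) By~\eqref{eq:ext} and (c), the dimension in question is the multiplicity
of $\bfF_\beta$ in $\soc\bdI$. By Theorem~\ref{thm:known}(b)
and~\eqref{eq:socP}, we have
$\soc\bdI\cong\bigoplus_{\gamma\in\calL(\alpha)}\bfF_{\gamma^\rmr}$.
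\end{proof}

\section{Further questions}

(a) Lemmas~\ref{lem:count} and~\ref{lem:split} do not involve $\V_\alpha$.
Choi, Kim, Nam, and Oh \cite[Section 7]{CKNO} propose finding presentations
for other families, such as the modules for extended Schur functions, whose
projective covers and injective hulls are known~\cite{Cover,CNO}. Can the
tops of their syzygies and the socles of their cosyzygies also be accounted
for by copies of smaller modules $\bfP_{\bga}$?

(b) Can the two presentations be continued to minimal resolutions whose
differentials are again built from right multiplications and exterior
coproducts? This would determine the higher $\Ext$-groups between
$\V_\alpha$ and the simple modules.

\end{document}
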